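\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Stationary Navier-Stokes regularity at the energy scaling]
{Regularity of Stationary Navier-Stokes Solutions at the Scaling of the Energy in Dimensions Five and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u\in W^{1,2}_{\loc}$ be a weak solution of the unforced stationary Navier-Stokes equations in dimension five or six. We prove that $u$ is smooth if and only if $\Delta|u|^2$ is a Radon measure, and also if and only if the positive or the negative part of $u\cdot\Delta u$ is locally integrable. These conditions scale like the Dirichlet integral. No smallness and no energy inequality are assumed. We also prove that solutions in $W^{2,2n/(n+2)}_{\loc}$, the second order Sobolev space with the scaling of the energy, are smooth for $5\le n\le7$. This statement fails for every $n\ge8$. The proof tests the equation of the total head pressure before the energy flux is known to be under control, by truncating the speed and the pressure separately. As applications, we remove point and line singularities that grow faster than the scale-invariant rate.
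\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
This paper concerns the interior regularity of solutions to
\begin{equation}\label{NS}
\begin{cases}
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\\[2pt]
\divg u=0
\end{cases}
\end{equation}
in an open set $\Omega\subset\R^n$. A \emph{weak solution} is a pair $u\in W^{1,2}_{\loc}(\Omega)$, $p\in L^1_{\loc}(\Omega)$ that satisfies \eqref{NS} in distributions. Replacing $u(x)$ by $\lambda u(\lambda x)$ preserves the equations and multiplies the Dirichlet integral by $\lambda^{4-n}$. Weak solutions are smooth when $n\le4$; see \cite{Gerhardt,Galdi}. When $n\ge5$ the energy is supercritical.

Two kinds of results are available in that range. The first is the existence of \emph{some} regular solution for a given force. It is due to Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR94a,FR94b,FR96}, Struwe \cite{Struwe95}, Li and Yang \cite{LiYang} and, in arbitrarily high dimensions, Wang and Yang \cite{WangYang}. The second is partial regularity for suitable solutions, that is, for those obeying the local energy inequality. It was proved by Struwe \cite{Struwe88} for $n=5$ and by Dong and Strain \cite{DongStrain} for $n=6$; see also \cite{LiYu}. It is not known whether weak solutions, or even suitable ones, are always smooth in these two dimensions; see the introduction of \cite{WangYang}.

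One therefore asks how little must be added to the energy class. Most answers are scale invariant. Kim and Kozono \cite{KimKozono} removed isolated singularities with $u\in L^n$ or $u=o(|x|^{-1})$. Bang, Gui, Liu, Wang and Xie \cite{BGLWX} allowed $u=O(|x|^{-1})$ for $n\ge4$, and critical Morrey bounds in dimension five were treated in \cite{Chen}. Gui, Liu, Wang and Xie \cite{GLWX} removed a singular line $\{x'=0\}$ under the bound $|u|\le C|x'|^{-1}$ for $n\ge5$. A supercritical answer was given by Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR98}: a weak solution is regular if
\begin{equation}\label{FRcrit}
u\in L^q,\qquad q\ge4,\qquad q>\frac n2 .
\end{equation}
All these conditions are separated from the energy by a positive power of the scaling parameter. For $n=5$, for instance, the energy gives only $u\in L^{10/3}$.

The common tool is the total head pressure
\[
H=\frac12|u|^2+p .
\]
If $u$ is smooth, then
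\begin{equation}\label{Heq}
-\Delta H+u\cdot\nabla H=-|\omega|^2,\qquad
|\omega|^2:=\frac12\sum_{i,l}(\p_iu_l-\p_lu_i)^2 ,
\end{equation}
and $H$ obeys a maximum principle. The difficulty is to justify this principle for a weak solution. The exponent $4$ in \eqref{FRcrit} gives $H\in L^2$, which permits a duality argument with the Green function of the adjoint operator. The proof in \cite{GLWX} also passes through $u\in L^4$.

\subsection{Main results}
We show that a condition with exactly the scaling of the Dirichlet integral suffices. Every weak solution has $\Delta u\in L^{n/(n-1)}_{\loc}$, so $u\cdot\Delta u$ is defined almost everywhere. It is the power density of the viscous force.

\begin{theorem}\label{thm:main}
Let $n\in\{5,6\}$ and let $(u,p)$ be a weak solution of \eqref{NS} in $\Omega$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(u,p)$ is smooth in $\Omega$.
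\item[(b)] The distribution $\Delta|u|^2$ is a locally finite signed measure.
\item[(c)] One of the functions $(u\cdot\Delta u)_+$ and $(u\cdot\Delta u)_-$ belongs to $L^1_{\loc}(\Omega)$.
\item[(d)] Each point of $\Omega$ has a neighborhood $U$ such that, for some $k\in\R$,
\[
\int_{U\cap\{H>k\}}(u\cdot\Delta u)_-\,dx<\infty .
\]
\end{enumerate}
\end{theorem}

Thus the singular set of an arbitrary weak solution in these dimensions is exactly the set of points near which $u\cdot\Delta u$ is not integrable. In terms of Sobolev spaces we obtain a result in all dimensions.

\begin{theorem}\label{thm:sobolev}
Let $n\ge5$ and let $(u,p)$ be a weak solution of \eqref{NS} in $\Omega$ with
\[
u\in W^{2,m}_{\loc}(\Omega),\qquad m\ge\frac{2n}{n+2},\qquad m>\frac{n-1}4 .
\]
Then $(u,p)$ is smooth. In particular, for $n=5,6,7$ every weak solution in $W^{2,2n/(n+2)}_{\loc}$ is smooth.
\end{theorem}

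\begin{remark}\label{rem:compare}
The space $W^{2,2n/(n+2)}$ gives $u$ and $\nabla u$ no better Lebesgue exponents than $W^{1,2}$ does. For $n=5$, the scale-invariant exponent is $m=5/3$, condition \eqref{FRcrit} follows from $m\ge20/13$, and Theorem~\ref{thm:sobolev} requires $m\ge10/7$.

Condition \eqref{FRcrit} is a special case of (c). If $u\in L^4_{\loc}$, then $(u\cdot\nabla)u\in L^{4/3}_{\loc}$. The Stokes estimates give $\Delta u\in L^{4/3}_{\loc}$, and hence $u\cdot\Delta u\in L^1_{\loc}$.
\end{remark}

\begin{remark}\label{rem:sharp}
For $n\ge8$ one has $\frac{2n}{n+2}<\frac{n-1}4$. Appendix~\ref{sec:example} contains an elementary unbounded weak solution in these dimensions. It lies in $W^{2,m}_{\loc}$ for all $m<\frac{n-1}4$ and has $u\cdot\Delta u\in L^1_{\loc}$. So the last assertion of Theorem~\ref{thm:sobolev} holds in no higher dimension, and for $n\ge8$ the threshold $\frac{n-1}{4}$ cannot be lowered.
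\end{remark}

\begin{remark}
We do not prove that every weak solution satisfies (d), and the unconditional regularity problem remains open. We also leave open whether Theorem~\ref{thm:main} holds for $n=7$.
\end{remark}

Both theorems follow from a local statement.

\begin{theorem}[Quantitative local regularity]\label{thm:local}
Let $n\ge5$ and $q>\max\{3,\frac{n-1}2\}$. Let $(u,p)$ be a weak solution of \eqref{NS} in $B_4$ with $\int_{B_3}p\,dx=0$ and
\begin{equation}\label{Lambda}
\|u\|_{W^{1,2}(B_4)}+\int_1^2\|u\|_{L^q(\p B_r)}\,dr\le\Lambda .
\end{equation}
Assume that, for some $k\ge0$,
\begin{equation}\label{hyp}
(u\cdot\Delta u)_-\,\mathbf 1_{\{H>k\}}\in L^1_{\loc}(B_4).
\end{equation}
Then $(u,p)$ is smooth in $B_1$, and
\begin{equation}\label{quant}
\|u\|_{C^1(B_{1/2})}\le C(n,q,\Lambda,k).
\end{equation}
\end{theorem}

The constant in \eqref{quant} does not depend on the norm of the function in \eqref{hyp}. Only its finiteness is used.

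\subsection{Applications of main results}
In Section~\ref{sec:applications} we consider solutions that are smooth away from a set $\Sigma$ and satisfy
\[
|u|+d^{\,2}|\Delta u|\le Cd^{-a},\qquad d=\dist(\cdot,\Sigma).
\]
The scale-invariant rate is $a=1$. For $n\ge5$ we show that a point is removable when $a<\frac{n-2}2$, and that a line is removable when $a<\min\{2,\frac{n-3}2\}$. For a point, this is the whole range in which a field homogeneous of degree $-a$ has locally finite energy. For a line and $n\ge7$, the condition $a<2$ is optimal. We also extend the rigidity theorem of \cite{GLWX} to these supercritical rates when $n\ge6$.

\subsection{Key ideas and outline of the proof}
We split \eqref{Heq} into the two identities
\begin{equation}\label{split}
\Delta H=u\cdot\Delta u+|\omega|^2,\qquad u\cdot\nabla H=u\cdot\Delta u ,
\end{equation}
and use them at different moments.

\emph{Step 1: truncation.} The second identity holds almost everywhere for any weak solution. We show that the first can be tested with bounded $W^{1,2}$ functions supported where both $|u|$ and $|p|$ are bounded. The error caused by such a cutoff tends to zero, because $\nabla u\in L^2$ and $\Delta p\in L^1$. This step requires no extra hypothesis. It borrows the truncation technique of elliptic equations with $L^1$ data \cite{BBGGPV}.

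\emph{Step 2: a Caccioppoli inequality.} We remove the cutoff \emph{before} integrating the drift term by parts. The cubic energy flux then never meets a derivative of this cutoff. Under \eqref{hyp}, each remaining term converges or has a favorable sign. Afterwards the second identity in \eqref{split} is used with bounded functions of $H$ alone. A related use of second derivatives and of the level sets of $H$ appears in Chae's Liouville theorem \cite{Chae} for smooth solutions on $\R^3$ with $\Delta u\in L^{6/5}$.

\emph{Step 3: integrability of $H_+$.} A finite Moser iteration gives $H_+\in L^n$. The cutoffs vary only on well-chosen spheres, which gains one dimension in the Sobolev inequality. This device goes back at least to \cite{FR96}; see also \cite{BellaSchaffner,AlbrittonDong}.

\emph{Step 4: smoothness.} The weighted pressure identity of Frehse and R\r{u}\v{z}i\v{c}ka bounds the Newtonian potential of $|H|$. From this we deduce $H\in L^2$ and the local energy equality. Their regularity criterion then applies.

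\subsection{Organization of the paper}
Steps 1 and 2 occupy Sections~\ref{sec:prelim} and~\ref{sec:cacc}. Section~\ref{sec:local} contains Steps 3 and 4 and the proof of Theorem~\ref{thm:local}. Theorems~\ref{thm:main} and~\ref{thm:sobolev} are derived in Section~\ref{sec:proofs}, and the applications in Section~\ref{sec:applications}. The example is in Appendix~\ref{sec:example}.

\subsection{Notation}
The ball of radius $r$ about the origin is $B_r$, and $x=(x',x_n)$ with $x'\in\R^{n-1}$. We put $f_\pm=\max\{\pm f,0\}$ and $e=\frac12|u|^2$, so that $H=e+p$. We sum over repeated indices $i,l$. The conjugate exponent of $q$ is $q'$, and
\[
\sigma=\frac{n-1}{n-3}.
\]
Thus $W^{1,2}(\p B_r)\subset L^{2\sigma}(\p B_r)$, and $q'<\sigma$ exactly when $q>\frac{n-1}2$. The fundamental solution of $-\Delta$ is $\Gamma$, and $v_\varepsilon$ is the standard mollification of $v$. We fix $\psi\in C_c^\infty((-1,1))$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac12,\frac12]$.

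\section{Preliminary estimates for arbitrary weak solutions}\label{sec:prelim}

In this section $n\ge5$ and $(u,p)$ is any weak solution in $\Omega$. By the Sobolev inequality, $|u||\nabla u|\in L^{n/(n-1)}_{\loc}$. The interior Stokes estimates \cite[Chapter IV]{Galdi} therefore give
\[
u\in W^{2,\frac n{n-1}}_{\loc}(\Omega),\qquad p,\ e,\ H\in W^{1,\frac n{n-1}}_{\loc}(\Omega).
\]
In particular, \eqref{NS} holds almost everywhere. Its scalar product with $u$ is
\begin{equation}\label{pointwise}
u\cdot\nabla H=u\cdot\Delta u\quad\text{a.e. in }\Omega .
\end{equation}
Its divergence is
\begin{equation}\label{peq}
-\Delta p=\p_i\p_l(u_iu_l)=\p_iu_l\,\p_lu_i=|\nabla u|^2-|\omega|^2\in L^1_{\loc}(\Omega).
\end{equation}

\subsection{Truncations of the speed and the pressure}
Let $v$ be smooth, $N>0$, and $0\le\varphi\in C_c^\infty(\Omega)$. Multiplying $\Delta v$ by $\varphi\max\{-N,\min\{v,N\}\}$ and integrating by parts gives
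\begin{equation}\label{trunc}
\int_{\{|v|<N\}}|\nabla v|^2\varphi\,dx
\le\int\min\{|v|,N\}\bigl(\varphi|\Delta v|+|\nabla v||\nabla\varphi|\bigr)\,dx .
\end{equation}

\begin{lemma}\label{lem:trunc}
Let $K\subset\Omega$ be compact. The three quantities
\[
\frac1N\int_{K\cap\{e<N\}}|\nabla e|^2,\qquad
\frac1N\int_{K\cap\{|p|<N\}}|\nabla p|^2,\qquad
\limsup_{\varepsilon\to0}\frac1N\int_{K\cap\{|p_\varepsilon|<N\}}|\nabla p_\varepsilon|^2
\]
are finite for every $N>0$ and tend to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
Since $|\nabla e|^2\le2e|\nabla u|^2$, the first quantity is at most $2\int_K\min\{e/N,1\}|\nabla u|^2$. This tends to zero by dominated convergence.

Next apply \eqref{trunc} to $p_\varepsilon$, with $\varphi=1$ on $K$. The functions $p_\varepsilon$, $\nabla p_\varepsilon$ and $\Delta p_\varepsilon$ converge in $L^1_{\loc}$ and almost everywhere. Hence the third quantity is at most
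\[
\int\min\{|p|/N,1\}\bigl(\varphi|\Delta p|+|\nabla p||\nabla\varphi|\bigr)\,dx ,
\]
which also tends to zero by dominated convergence. By Fatou's lemma, the second quantity does not exceed the third.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\zeta\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ have compact support, and let $j>0$.
\begin{enumerate}
\item[(i)] If $\zeta=0$ a.e. on $\{e\ge j\}$, then
$\int\nabla e\cdot\nabla\zeta=-\int(u\cdot\Delta u+|\nabla u|^2)\zeta$.
\item[(ii)] If $\zeta=0$ a.e. on $\{|p|\ge j\}$, then
$\int\nabla p\cdot\nabla\zeta=\int(|\nabla u|^2-|\omega|^2)\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\nabla\zeta=0$ almost everywhere on $\{\zeta=0\}$.

(i) The field $u\zeta$ is bounded, and $\nabla(u\zeta)=\zeta\nabla u+u\otimes\nabla\zeta\in L^2$. Its mollifications converge in $W^{1,2}$ and boundedly almost everywhere. As $\nabla u\in L^2_{\loc}$ and $\Delta u\in L^1_{\loc}$, we obtain
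\[
\int\nabla u:\nabla(u\zeta)\,dx=-\int\zeta\,u\cdot\Delta u\,dx ,
\]
which is the assertion.

(ii) For $N\ge2j$, integration by parts gives
\[
\int\psi\Bigl(\frac{p_\varepsilon}N\Bigr)\nabla p_\varepsilon\cdot\nabla\zeta
+\int\zeta\,\psi\Bigl(\frac{p_\varepsilon}N\Bigr)\Delta p_\varepsilon
=-\frac1N\int\zeta\,\psi'\Bigl(\frac{p_\varepsilon}N\Bigr)|\nabla p_\varepsilon|^2 .
\]
By Lemma~\ref{lem:trunc}, the fields $\psi(p_\varepsilon/N)\nabla p_\varepsilon$ are bounded in $L^2_{\loc}$. They converge almost everywhere, and hence weakly, to $\psi(p/N)\nabla p$. Since $\psi(p/N)=1$ on $\{|p|<j\}$, the left side tends to $\int\nabla p\cdot\nabla\zeta+\int\zeta\Delta p$ as $\varepsilon\to0$. This number does not depend on $N$. Its absolute value is at most a fixed multiple of the third quantity in Lemma~\ref{lem:trunc}, so it is zero. Now use \eqref{peq}.
\end{proof}

\subsection{An identity for the total head pressure}
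For $j\in\mathbb N$ define
\[
\eta_j=\psi(e/j)\,\psi(p/j),\qquad E_j=\{e<j\}\cap\{|p|<j\}.
\]
Then $0\le\eta_j\le1$, $\eta_j\to1$ almost everywhere, and
\[
|\nabla\eta_j|\le\frac Cj\bigl(|\nabla e|+|\nabla p|\bigr)\mathbf 1_{E_j}.
\]
Since $|u|^2\le2j$ on $E_j$, Lemma~\ref{lem:trunc} shows that, for compact $K\subset\Omega$,
\begin{equation}\label{cutofferr}
\int_K\bigl(|\nabla H||\nabla\eta_j|+|u|^2|\nabla\eta_j|^2\bigr)\,dx\longrightarrow0
\qquad(j\to\infty).
\end{equation}

\begin{lemma}\label{lem:identity}
Let $S\in C^1(\R)$, and let $\varphi$ be Lipschitz with compact support in $\Omega$. Then $S(H)\eta_j\varphi\in W^{1,2}\cap L^\infty$, and
\begin{equation}\label{identity}
\int\nabla H\cdot\nabla\bigl(S(H)\eta_j\varphi\bigr)\,dx
=-\int\bigl(u\cdot\Delta u+|\omega|^2\bigr)S(H)\eta_j\varphi\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The product $S(H)\eta_j$ is a compactly supported $C^1$ function of the pair $(e,p)$, and it vanishes outside $E_j$. By the chain rule and Lemma~\ref{lem:trunc}, its gradient belongs to $L^2_{\loc}$. Both parts of Lemma~\ref{lem:test} apply to $\zeta=S(H)\eta_j\varphi$, and their sum is \eqref{identity}.
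\end{proof}

\section{A Caccioppoli inequality for the total head pressure}\label{sec:cacc}

The next proposition is the only step in the proof of Theorem~\ref{thm:local} that uses \eqref{hyp} directly.

\begin{proposition}\label{prop:cacc}
Let $n\ge5$, and let $(u,p)$ be a weak solution in $B_4$ that satisfies \eqref{hyp} with $k\ge0$. Let $S\in C^1(\R)$ be nondecreasing, equal to zero on $(-\infty,k+1]$, and constant near $+\infty$. Put $\beta(t)=\int_0^tS$. Then, for every nonnegative Lipschitz function $\varphi$ with compact support in $B_4$,
\begin{equation}\label{cacc}
\int S'(H)|\nabla H|^2\varphi\,dx
\le\int\bigl(S(H)|\nabla H|+\beta(H)|u|\bigr)|\nabla\varphi|\,dx .
\end{equation}
The right side is allowed to be infinite.
\end{proposition}

\begin{proof}
{\it Step 1: Removal of the cutoff.}
In this step we require $S$ to vanish only on $(-\infty,k]$. Rearranging \eqref{identity} gives
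\begin{align*}
&\int\Bigl[S'(H)|\nabla H|^2+S(H)\bigl((u\cdot\Delta u)_++|\omega|^2\bigr)\Bigr]\eta_j\varphi\\
&\qquad=\int S(H)(u\cdot\Delta u)_-\,\eta_j\varphi
-\int S(H)\eta_j\nabla H\cdot\nabla\varphi
-\int S(H)\varphi\,\nabla H\cdot\nabla\eta_j .
\end{align*}
The function $S$ is bounded. As $j\to\infty$, the first integral on the right converges by \eqref{hyp}, and the second converges because $\nabla H\in L^1_{\loc}$. The third tends to zero by \eqref{cutofferr}.

The terms in square brackets are nonnegative. By Fatou's lemma they are integrable against $\varphi$, and dominated convergence then applies on the left as well. Therefore
\begin{equation}\label{limit}
\int S'(H)|\nabla H|^2\varphi+\int S(H)\bigl(u\cdot\Delta u+|\omega|^2\bigr)\varphi
=-\int S(H)\nabla H\cdot\nabla\varphi ,
\end{equation}
and all integrals converge absolutely. Given $N>k+1$, we may choose $S$ with $S'>0$ on $(k,N]$. This shows that
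\begin{equation}\label{gain}
|\nabla H|^2\mathbf 1_{\{k+1\le H\le N\}}\in L^1_{\loc},\qquad
|u\cdot\Delta u|\,\mathbf 1_{\{H\ge k+1\}}\in L^1_{\loc}.
\end{equation}

{\it Step 2: The drift term.}
Now let $S$ be as in the statement. The function $b_N=\beta(\min\{H,N\})$ is bounded. Its gradient $S(H)\mathbf 1_{\{H<N\}}\nabla H$ lies in $L^2_{\loc}$ by \eqref{gain}. Since $u\in L^2_{\loc}$ is divergence free, $\int u\cdot\nabla(b_N\varphi)=0$. By \eqref{pointwise}, this reads
\[
\int_{\{H<N\}}S(H)\,(u\cdot\Delta u)\,\varphi=-\int b_N\,u\cdot\nabla\varphi .
\]
We have $0\le b_N\le\beta(H)$, and \eqref{gain} allows us to let $N\to\infty$ on the left. Hence
\[
\Bigl|\int S(H)\,(u\cdot\Delta u)\,\varphi\Bigr|\le\int\beta(H)|u||\nabla\varphi| .
\]
Insert this in \eqref{limit} and drop the term with $|\omega|^2$ to obtain \eqref{cacc}.
\end{proof}

\section{Quantitative local regularity}\label{sec:local}

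Throughout this section, $(u,p)$ satisfies the hypotheses of Theorem~\ref{thm:local}. Unless stated otherwise, constants depend only on $n,q,\Lambda,k$. The Stokes estimates and the normalization of $p$ give
\begin{equation}\label{basic}
\|p\|_{W^{1,n/(n-1)}(B_3)}+\|H\|_{W^{1,n/(n-1)}(B_3)}\le C .
\end{equation}
By \eqref{peq}, the function $p-\Gamma*(\mathbf 1_{B_3}\p_iu_l\,\p_lu_i)$ is harmonic in $B_3$, with $L^1$ norm at most $C$. Thus
\begin{equation}\label{ppoint}
|p(x)|\le C+C\int_{B_3}\frac{|\nabla u(y)|^2}{|x-y|^{n-2}}\,dy
\qquad\text{for a.e. }x\in B_2 .
\end{equation}

\subsection{Higher integrability of the positive head pressure}

\begin{lemma}\label{lem:psphere}
If $\frac{n-1}{n-2}<s<\sigma$, then $\int_1^2\|p\|_{L^s(\p B_r)}\,dr\le C(n,s,\Lambda)$.
\end{lemma}

\begin{proof}
A ball of radius $\rho$ meets $\p B_r$ in a set of area at most $C\rho^{n-1}$, and $\dist(y,\p B_r)=|r-|y||$. Summing over dyadic shells about $y$ gives
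\[
\bigl\||\cdot-y|^{2-n}\bigr\|_{L^s(\p B_r)}\le C\,\bigl|r-|y|\bigr|^{\,2-n+\frac{n-1}s}.
\]
The exponent lies in $(-1,0)$. So the right side is integrable over $1<r<2$, uniformly in $y$. The claim follows from \eqref{ppoint} and Minkowski's inequality.
\end{proof}

\begin{proposition}\label{prop:Hplus}
We have $\|H_+\|_{L^n(B_1)}\le C$.
\end{proposition}

\begin{proof}
For $\gamma>1$ set
\[
w_\gamma=\max\{H,k+2\}^{\gamma/2},\qquad
J_\gamma(r)=\int_{\p B_r}\bigl(H_+^{\gamma-1}|\nabla H|+H_+^\gamma|u|\bigr).
\]

{\it Step 1: Choice of spheres.} We claim that, for $1\le a<b\le2$,
\begin{equation}\label{sphere}
\|w_\gamma\|_{W^{1,2}(B_a)}^2\le C_\gamma\Bigl(1+\essinf_{a<r<b}J_\gamma(r)\Bigr).
\end{equation}
Suppose that $J_\gamma\le M$ on a set $A\subset(a,b)$ of positive measure, and put
\[
\varphi(x)=\frac{|A\cap(|x|,\infty)|}{|A|}.
\]
This Lipschitz function equals $1$ on $B_a$ and vanishes outside $B_b$. Moreover $|\nabla\varphi(x)|=\mathbf 1_A(|x|)/|A|$.

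Let $\chi_N:\R\to[0,1]$ be continuous, supported in $[k+1,N+1]$, and equal to $1$ on $[k+2,N]$. Apply Proposition~\ref{prop:cacc} with $S'(t)=\chi_N(t)t^{\gamma-2}$. Since $S(t)\le t_+^{\gamma-1}/(\gamma-1)$ and $\beta(t)\le t_+^\gamma/(\gamma-1)$, we get
\[
\int_{B_a\cap\{k+2<H<N\}}H^{\gamma-2}|\nabla H|^2\,dx\le\frac M{\gamma-1}.
\]
This bounds the gradient of $\min\{w_\gamma,N^{\gamma/2}\}$ in $L^2(B_a)$. By \eqref{basic} and Chebyshev's inequality, $w_\gamma\le C_\gamma$ on at least half of $B_a$. The Poincar\'e inequality then bounds the full $W^{1,2}(B_a)$ norm. Letting $N\to\infty$ proves \eqref{sphere}.

We shall combine \eqref{sphere} with a simple observation. If $J_\gamma\le C(1+X)^{\theta}$ on $(a,b)$, where $\theta>0$, $X\ge0$ and $\int_a^bX\,dr\le C$, then
\begin{equation}\label{avg}
\essinf_{a<r<b}J_\gamma(r)\le C\Bigl(1+\frac C{b-a}\Bigr)^{\theta}.
\end{equation}

{\it Step 2: The exponents.} The assumptions on $q$ say that $q'<\sigma$ and $q'<q/2$. Fix $s$ with $\max\{q',\frac{n-1}{n-2}\}<s<\sigma$, and put $s_0=\min\{s,q/2\}>q'$. Choose $\gamma_0>1$ so that
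\[
\gamma_0q'\le s_0,\qquad(\gamma_0-1)n\le s_0 .
\]
Set
\[
\kappa=\min\Bigl\{\frac\sigma{q'},\frac{\sigma+1}2\Bigr\}>1,\qquad\gamma_\nu=\kappa^\nu\gamma_0 .
\]
Let $L$ be the first index with $\gamma_L\ge n$, and let $r_\nu=2-\frac{\nu+1}{L+1}$. All these numbers depend only on $n$ and $q$. We prove by induction that
\begin{equation}\label{induct}
\|w_{\gamma_\nu}\|_{W^{1,2}(B_{r_\nu})}\le C,\qquad0\le\nu\le L .
\end{equation}

{\it Step 3: The case $\nu=0$.} Let
\[
X(r)=\|u\|_{L^q(\p B_r)}+\|p\|_{L^s(\p B_r)}+\|\nabla H\|_{L^{n/(n-1)}(\p B_r)} .
\]
By \eqref{Lambda}, \eqref{basic} and Lemma~\ref{lem:psphere}, $\int_1^2X\,dr\le C$. Also $\|H\|_{L^{s_0}(\p B_r)}\le C(1+X(r))^2$. H\"older's inequality and the choice of $\gamma_0$ give
\[
J_{\gamma_0}(r)\le C\bigl(1+X(r)\bigr)^{2\gamma_0+1}.
\]
Now \eqref{sphere} and \eqref{avg} on $(r_0,2)$ prove \eqref{induct} for $\nu=0$.

{\it Step 4: The inductive step.} Assume \eqref{induct} for some $\nu<L$, and write $\gamma=\gamma_\nu$ and $w=w_\gamma$. Almost everywhere in $B_{r_\nu}$,
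\[
H_+^{\kappa\gamma}\le w^{2\kappa},\qquad
H_+^{\kappa\gamma-1}|\nabla H|\le C|\nabla H|+Cw^{2\kappa-1}|\nabla w| .
\]
This time let
\[
X(r)=\|u\|_{L^q(\p B_r)}+\|\nabla H\|_{L^1(\p B_r)}+\|w\|_{L^2(\p B_r)}+\|\nabla w\|_{L^2(\p B_r)} ,
\]
so that $\int_1^{r_\nu}X\,dr\le C$. For almost every $r\in(1,r_\nu)$, the Sobolev inequality on the sphere gives $\|w\|_{L^{2\sigma}(\p B_r)}\le CX(r)$. Since $2\kappa q'\le2\sigma$ and $2(2\kappa-1)\le2\sigma$, H\"older's inequality yields
\[
J_{\kappa\gamma}(r)\le C\bigl(1+X(r)\bigr)^{2\kappa+1}.
\]
Using \eqref{sphere} and \eqref{avg} on $(r_{\nu+1},r_\nu)$, we obtain \eqref{induct} for $\nu+1$.

Finally, $r_L=1$, $\gamma_L\ge n$ and $H_+^{\gamma_L}\le w_{\gamma_L}^2$. The proposition follows.
\end{proof}

\subsection{Square integrability and the local energy equality}
The first step of the next proof is the weighted estimate of Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR94a}; compare \cite[Lemma A.1]{GLWX}.

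\begin{lemma}\label{lem:L2}
We have $H\in L^2_{\loc}(B_1)$.
\end{lemma}

\begin{proof}
Fix $0<a<b<1$. Take $\xi\in C_c^\infty(B_1)$ with $0\le\xi\le1$ and $\xi=1$ near $\overline{B_b}$. In this proof, constants may also depend on $a,b,\xi$.

{\it Step 1: The potential of $|H|$ is bounded.} For $y\in B_b$ and $0<h<1$, put $\rho=(|x-y|^2+h^2)^{1/2}$ and $\Phi=\rho^{4-n}$. By \eqref{peq},
\[
\int p\,\Delta(\xi\Phi)+u_iu_l\,\p_i\p_l(\xi\Phi)\,dx=0 .
\]
The terms in which a derivative falls on $\xi$ are bounded uniformly in $y$ and $h$. For the others we compute
\begin{align*}
p\,\Delta\Phi+u_iu_l\,\p_i\p_l\Phi
&=\frac{n-4}{\rho^{n-2}}\Bigl[-2H+(n-2)\frac{(u\cdot(x-y))^2-p\,h^2}{\rho^2}\Bigr]\\
&\ge\frac{n-4}{\rho^{n-2}}\bigl(2H_--nH_+\bigr),
\end{align*}
where we used $p\le H_+$ and $h\le\rho$. Proposition~\ref{prop:Hplus} and H\"older's inequality give $\int_{B_1}H_+|x-y|^{2-n}\,dx\le C$. Letting $h\to0$, we conclude that
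\[
\int_{B_a}\frac{|H(x)|}{|x-y|^{n-2}}\,dx\le C\qquad(y\in B_b).
\]
For $y\notin B_b$ the same bound follows from \eqref{basic}. So $V=|H|\mathbf 1_{B_a}$ satisfies $\Gamma*V\le C$ on $\R^n$.

{\it Step 2: Pairing $V$ with $e$ and $p$.} We may assume $V\not\equiv0$. Let $V_N=\min\{V,N\}$ and $U_N=\Gamma*V_N$. Then $U_N\in C^1$ and $0<U_N\le C$. For $v\in C_c^\infty(\R^n)$,
\[
\int\frac{V_N}{U_N}\,v^2=\int\nabla U_N\cdot\nabla\Bigl(\frac{v^2}{U_N}\Bigr)\le\int|\nabla v|^2 .
\]
Hence $\int Vv^2\le C\int|\nabla v|^2$. By Fatou's lemma this extends to all $v\in W^{1,2}(\R^n)$. Taking for $v$ the components of $\xi u$ gives $\int Ve<\infty$. By \eqref{ppoint} and Tonelli's theorem,
\[
\int V|p|\le C\int V+C\int_{B_3}(\Gamma*V)\,|\nabla u|^2<\infty .
\]
Therefore $\int_{B_a}H^2\le\int V(e+|p|)<\infty$.
\end{proof}

\begin{lemma}\label{lem:energy}
For every $\varphi\in C_c^\infty(B_1)$,
\begin{equation}\label{energy}
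\int\nabla u:\nabla(u\varphi)\,dx=\int H\,u\cdot\nabla\varphi\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:identity} with $S(t)=t$ shows that $H\eta_j\varphi\in W^{1,2}$. Hence $\int u\cdot\nabla(H\eta_j\varphi)=0$. Combine this with \eqref{pointwise} and with \eqref{identity} for $S\equiv1$ to get
\[
\int\nabla H\cdot\nabla(\eta_j\varphi)+\int|\omega|^2\eta_j\varphi=\int H\,u\cdot\nabla(\eta_j\varphi).
\]
The terms containing $\nabla\eta_j$ tend to zero by \eqref{cutofferr}. On the right this uses the Cauchy-Schwarz inequality and Lemma~\ref{lem:L2}. In the limit,
\[
\int\nabla H\cdot\nabla\varphi+\int|\omega|^2\varphi=\int H\,u\cdot\nabla\varphi .
\]
By \eqref{peq}, the left side equals $\int\nabla e\cdot\nabla\varphi+\int|\nabla u|^2\varphi$. This is \eqref{energy}.
\end{proof}

\subsection{From the head pressure to smoothness}
We use the criterion of Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR94a,FR94b} in the following local form.

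\begin{theorem}[Frehse-R\r{u}\v{z}i\v{c}ka]\label{thm:FR}
Let $n\ge5$ and $t>n/2$. Let $u\in W^{1,2}(B_1)$ and $p\in W^{1,n/(n-1)}(B_1)$ solve \eqref{NS} in distributions. Assume that $H\in L^2_{\loc}(B_1)$, that $H_+\in L^t(B_1)$, and that
\[
\int\nabla u:\nabla(u\varphi)\,dx\le\int H\,u\cdot\nabla\varphi\,dx
\qquad\text{for all }0\le\varphi\in C_c^\infty(B_1).
\]
Then $(u,p)$ is smooth in $B_1$. The norm $\|u\|_{C^1(B_{1/2})}$ is bounded in terms of $n$, $t$, $\|u\|_{W^{1,2}(B_1)}$, $\|p\|_{W^{1,n/(n-1)}(B_1)}$ and $\|H_+\|_{L^t(B_1)}$.
\end{theorem}

This version is proved in \cite{GLWX}. Proposition 4.1 there bounds $\int|\nabla u|^2$ on interior balls of radius $\rho$ by $C\rho^{n-4+\delta}$, where $C$ and $\delta>0$ have the stated dependence. The bootstrap that follows it in \cite[Section 4.2]{GLWX} uses only this bound, the $W^{1,2}$ norm and the equations.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
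Estimate \eqref{basic}, Proposition~\ref{prop:Hplus}, and Lemmas~\ref{lem:L2} and~\ref{lem:energy} verify the hypotheses of Theorem~\ref{thm:FR} with $t=n$. The three norms appearing there are bounded by $C(n,q,\Lambda,k)$.
\end{proof}

\section{Regularity at the scaling of the energy}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). For the next two implications, put
\[
G=u\cdot\Delta u+|\nabla u|^2,\qquad\Psi_j(t)=\int_0^t\psi(s/j)\,ds .
\]
Lemma~\ref{lem:test}(i), with $\zeta=\psi(e/j)\varphi$ and $\varphi\in C_c^\infty(\Omega)$, says that
\begin{equation}\label{Psi}
\Delta\bigl(\Psi_j(e)\bigr)=\psi(e/j)\,G+\frac1j\psi'(e/j)|\nabla e|^2
\end{equation}
in distributions. By Lemma~\ref{lem:trunc}, the last term tends to zero in $L^1_{\loc}$.

(b)$\Rightarrow$(c). Let $U\Subset\Omega$ be open. By (b), the functions $\Delta e_\varepsilon$ are bounded in $L^1_{\loc}$. The chain rule and \eqref{trunc} give, for small $\varepsilon$,
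\[
\bigl\|\Delta\bigl(\Psi_j(e_\varepsilon)\bigr)\bigr\|_{L^1(U)}
\le\|\Delta e_\varepsilon\|_{L^1(U)}+\frac Cj\int_{U\cap\{e_\varepsilon<j\}}|\nabla e_\varepsilon|^2\le C_U ,
\]
with $C_U$ independent of $j$ and $\varepsilon$. Total variation is lower semicontinuous under convergence of distributions. Hence the right side of \eqref{Psi} has norm at most $C_U$ in $L^1(U)$. By Fatou's lemma $G\in L^1(U)$, and so $u\cdot\Delta u\in L^1_{\loc}$.

(c)$\Rightarrow$(d). This is obvious if $(u\cdot\Delta u)_-\in L^1_{\loc}$. Otherwise $G_+\in L^1_{\loc}$. For $0\le\varphi\in C_c^\infty(\Omega)$, identity \eqref{Psi} gives
\[
\int\psi(e/j)\,G\,\varphi\longrightarrow\int e\,\Delta\varphi .
\]
Thus $\int\psi(e/j)\,G_-\varphi$ is bounded, and Fatou's lemma gives $G_-\in L^1_{\loc}$. Again $u\cdot\Delta u\in L^1_{\loc}$.

(d)$\Rightarrow$(a). Fix $x_0\in\Omega$. For small $R$, the pair $Ru(x_0+Rx)$, $R^2p(x_0+Rx)$ is a weak solution in a neighborhood of $\overline{B_4}$. After normalizing the pressure, it satisfies \eqref{hyp} for a sufficiently large $k$. Take $q=2\sigma$, which is $4$ for $n=5$ and $10/3$ for $n=6$. In both cases $q>\max\{3,\frac{n-1}2\}$. The Sobolev inequality on spheres bounds the integral in \eqref{Lambda} by a multiple of the $W^{1,2}(B_4)$ norm. By Theorem~\ref{thm:local}, the solution is smooth near $x_0$.
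\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
We have $u\in L^{2n/(n-2)}_{\loc}$ and $\Delta u\in L^{2n/(n+2)}_{\loc}$. These exponents are conjugate, so $u\cdot\Delta u\in L^1_{\loc}$. For $n=5,6$ we conclude by Theorem~\ref{thm:main}.

Let $n\ge7$, and rescale about an arbitrary point as above. The condition $m>\frac{n-1}4$ means that $\frac1m-\frac2{n-1}<\frac2{n-1}$. Hence $W^{2,m}(\p B_r)\subset L^q(\p B_r)$ for some finite $q>\frac{n-1}2\ge3$, uniformly for $1<r<2$. By Fubini's theorem,
\[
\int_1^2\|u\|_{L^q(\p B_r)}\,dr\le C\|u\|_{W^{2,m}(B_2)} .
\]
Theorem~\ref{thm:local} now applies with $k=0$.

Finally, $\frac{2n}{n+2}>\frac{n-1}4$ for $n=5,6,7$, which gives the last assertion.
\end{proof}

\section{Applications of the main theorems}\label{sec:applications}

\subsection{Removable singularities at supercritical rates}

\begin{lemma}\label{lem:extension}
Let $n\ge5$, and let $B$ be a ball centered at the origin. Let $\Sigma$ be either $\{0\}$ or $\{x'=0\}$, and put $d=\dist(\cdot,\Sigma)$. Suppose that $(u,p)$ is a smooth solution of \eqref{NS} in $B\setminus\Sigma$ with
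\begin{equation}\label{remcond}
I:=\int_{B\setminus\Sigma}\Bigl(\frac{|u|^2}{d^2}+(u\cdot\Delta u)_-\Bigr)\,dx<\infty .
\end{equation}
Then $(u,p)$ is a weak solution in $B$. Moreover $\|u\|^2_{W^{1,2}(B')}\le C(n,B,B')\,I$ for every ball $B'\Subset B$.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(B\setminus\Sigma)$, integration by parts and Young's inequality give
\[
\int|\nabla u|^2\varphi^2\le2\int(u\cdot\Delta u)_-\varphi^2+4\int|u|^2|\nabla\varphi|^2 .
\]
Take $\varphi=\xi\,(1-\psi(d/\varepsilon))$ with $\xi\in C_c^\infty(B)$. Then $|\nabla\varphi|\le C/d$, so $\|u\varphi\|_{W^{1,2}}^2\le CI$ uniformly in $\varepsilon$. Letting $\varepsilon\to0$ shows that $u\in W^{1,2}_{\loc}(B)$, with the stated bound. In particular $\divg u=0$ in $B$. By Hardy's inequality in the variables $x'$, we have $u/|x'|\in L^2_{\loc}(B)$ for either choice of $\Sigma$.

Let $\Phi\in C_c^\infty(B;\R^n)$ be divergence free. By the Poincar\'e lemma with compact supports, $\Phi_i=\p_lA_{il}$ for a skew-symmetric $A\in C_c^\infty(B)$. The field
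\[
\Phi^\varepsilon_i=\p_l\bigl[(1-\psi(|x'|/\varepsilon))A_{il}\bigr]
\]
is divergence free and vanishes near the axis. Hence $\int(\nabla u-u\otimes u):\nabla\Phi^\varepsilon=0$. It agrees with $\Phi$ outside $T_\varepsilon=\{|x'|<\varepsilon\}\cap\operatorname{supp}A$, and $|\nabla(\Phi^\varepsilon-\Phi)|\le C\varepsilon^{-2}$. The error made in replacing $\Phi^\varepsilon$ by $\Phi$ is therefore at most
\[
C\varepsilon^{\frac{n-5}2}\|\nabla u\|_{L^2(T_\varepsilon)}+C\int_{T_\varepsilon}\frac{|u|^2}{|x'|^2}\,dx\longrightarrow0 .
\]
So \eqref{NS} holds in $B$ with some locally integrable pressure. That pressure differs from $p$ by a constant, because $B\setminus\Sigma$ is connected.
\end{proof}

\begin{theorem}\label{thm:removable}
Let the hypotheses of Lemma~\ref{lem:extension} hold. If $\Sigma$ is the axis and $n\ge7$, assume also that $u\in L^q(B)$ for some $q>\frac{n-1}2$. Then $(u,p)$ extends to a smooth solution in $B$.

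In particular, this holds if $|u|+d^{\,2}|\Delta u|\le Cd^{-a}$, where
\[
a<\frac{n-2}2\quad\text{if }\Sigma=\{0\},\qquad
a<\min\Bigl\{2,\frac{n-3}2\Bigr\}\quad\text{if }\Sigma=\{x'=0\}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:extension}, $(u,p)$ is a weak solution in $B$, and $(u\cdot\Delta u)_-$ is integrable. For $n=5,6$ use Theorem~\ref{thm:main}.

For $n\ge7$, rescale about a point of $\Sigma$ and apply Theorem~\ref{thm:local} with $k=0$. If $\Sigma=\{0\}$, then \eqref{Lambda} holds because $u$ is bounded on the annulus. If $\Sigma$ is the axis, it holds because $u\in L^q$.

Under the pointwise bound, the integrand in \eqref{remcond} is at most $Cd^{-2a-2}$. This is integrable in the stated ranges. For the axis, $a<2$ also gives $u\in L^q(B)$ for some $q>\frac{n-1}2$.
\end{proof}

The solution in Appendix~\ref{sec:example} satisfies the pointwise bound with $a=2$. For $n\ge7$, the range of $a$ for a line is therefore optimal.

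\subsection{Global rigidity}
By \cite[Theorem 1.2]{GLWX}, a smooth solution of \eqref{NS} in $\R^n\setminus\{x'=0\}$ with $|u|\le C|x'|^{-1}$ vanishes when $n\ge5$. The uniformity in Theorem~\ref{thm:local} lets us weaken the bound near the axis.

\begin{theorem}\label{thm:rigidity}
Let $n\ge6$ and $1<a<\min\{2,\frac{n-3}2\}$. Let $(u,p)$ be a smooth solution of \eqref{NS} in $\R^n\setminus\{x'=0\}$ with
\[
|u|+|x'|^2|\Delta u|\le C_1\bigl(|x'|^{-1}+|x'|^{-a}\bigr).
\]
Then $u\equiv0$.
\end{theorem}

\begin{proof}
The restrictions on $a$ allow us to choose $q$ with $\max\{3,\frac{n-1}2\}<q<\frac{n-1}a$. Consider the balls of radius $5$ centered on the axis. On these balls, the integral \eqref{remcond} and the $L^q$ norm of $u$ are bounded independently of the center. By Lemma~\ref{lem:extension}, every translate of $u$ along the axis satisfies \eqref{Lambda} with the same $\Lambda$.

Theorem~\ref{thm:local} with $k=0$ now bounds $u$ uniformly on $\{|x'|<\frac12\}$. Since $a>1$, it follows that $|u|\le C|x'|^{-1}$ everywhere. The theorem of \cite{GLWX} gives $u\equiv0$.
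\end{proof}

\appendix

\section{An explicit line singularity}\label{sec:example}

The following elementary solution serves only to test the exponents, and we claim no novelty for it. Let $n\ge6$, $\rho=|x'|$ and $c=\frac{2(n-5)}{n-1}$. Define $u=(u',u_n)$ and $p$ by
\[
u'=\frac{c\,x'}{\rho^2},\qquad
u_n=-\frac{c(n-3)\,x_n}{\rho^2},\qquad
p=\frac{c(n-3)-c^2/2}{\rho^2}.
\]
Since $u'=c\nabla\log\rho$ and $\Delta\log\rho=(n-3)\rho^{-2}$, the field $u$ is divergence free. Moreover
\[
-\Delta u'+(u\cdot\nabla)u'=\nabla_{x'}\Bigl(-\frac{c(n-3)}{\rho^2}+\frac{c^2}{2\rho^2}\Bigr)=-\nabla_{x'}p .
\]
For the last component, $\p_np=0$ and
\[
(u\cdot\nabla)u_n=-\frac{c(n-1)}{\rho^2}\,u_n=-\frac{2(n-5)}{\rho^2}\,u_n=\Delta u_n .
\]
So $(u,p)$ solves \eqref{NS} away from the axis. It is unbounded near every point of the axis, and $|\nabla^\nu u|\le C\rho^{-2-\nu}$ in $B_1$ for $\nu=0,1,2$.

Now let $n\ge8$. Both $|u|^2/\rho^2$ and $|u\cdot\Delta u|$ are at most $C\rho^{-6}$, which is integrable in $B_1$. By Lemma~\ref{lem:extension}, $(u,p)$ is a weak solution there. Its second derivatives are at most $C\rho^{-4}$. Therefore $u\in W^{2,m}_{\loc}(B_1)$ for all $m<\frac{n-1}4$, and $u\in L^q(B_1)$ for all $q<\frac{n-1}2$. This proves the assertions of Remark~\ref{rem:sharp}. It also shows that the threshold $\frac{n-1}2$ in Theorem~\ref{thm:local} cannot be lowered for $n\ge8$.

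\end{document}
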